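\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\op}[1]{\textsf{#1}}

\title{The Recognition of Tolerance and Bounded Tolerance Graphs\\
with Small Cliques or Small Independent Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a tolerance graph, two intervals are adjacent when their overlap reaches the tolerance of one of them. Mertzios, Sau, and Zaks proved that recognizing tolerance graphs and recognizing bounded tolerance graphs are NP-complete problems, even for trapezoid graphs. We prove that both problems remain NP-complete for trapezoid graphs of clique number at most four whose maximum degree and bandwidth are bounded by absolute constants. In particular, they are hard on graphs of bounded pathwidth. For bounded tolerance graphs the number four is optimal: we give a polynomial time recognition algorithm for inputs of clique number at most three. We also prove that both problems are NP-complete for trapezoid graphs of independence number at most three, which is optimal for both classes. The main reduction performs arithmetic on the side lengths of four chains of squares. The algorithm rests on the fact that, with three chains, only two linear inequalities pass through each crossing of two chains.
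\end{abstract}

\section{Introduction}

\subsection{Tolerance graphs and their recognition}

A \emph{tolerance representation} of a graph $G$ gives every vertex $v$ a closed real interval $I_v$ and a number $t_v>0$, so that distinct vertices $u,v$ are adjacent exactly when $|I_u\cap I_v|\ge\min\{t_u,t_v\}$. The vertex $v$ is \emph{bounded} if $t_v\le |I_v|$. A graph with such a representation is a \emph{tolerance graph}, and it is a \emph{bounded tolerance graph} if all vertices can be made bounded. These classes are due to Golumbic and Monma~\cite{GM82}. They consist of perfect graphs~\cite{GMT84}, they contain all interval and permutation graphs, and they are the subject of the monograph~\cite{GT04}.

\emph{Trapezoid graphs} and \emph{parallelogram graphs} are the intersection graphs of trapezoids and of parallelograms spanned between two parallel lines. The bounded tolerance graphs are precisely the parallelogram graphs~\cite{Lan93,BFIL95}. Trapezoid graphs can be recognized in polynomial time~\cite{MS94}, and the recognition problems for tolerance and bounded tolerance graphs belong to NP~\cite{HS04}. Mertzios, Sau, and Zaks~\cite{MSZ} proved that these two problems are NP-complete, even when the input is a trapezoid graph. A recent account of recognition in the tolerance hierarchy is given in~\cite[Section~5]{BSZ26}.

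The reduction of~\cite{MSZ} bounds neither the clique number $\omega$, nor the independence number $\alpha$, nor the degree. Polynomial algorithms are known when $\omega\le2$ or $\alpha\le2$. A triangle-free tolerance graph is bipartite, and Busch and Isaak~\cite{BI07} recognize bipartite tolerance graphs in linear time. The bipartite bounded tolerance graphs are the bipartite permutation graphs, see~\cite{GT04}. A tolerance graph with $\alpha\le2$ is the complement of a bipartite graph, and among such complements the tolerance, bounded tolerance, and trapezoid graphs coincide~\cite{BT94,Par94,Fel98}. To our knowledge, the complexity was not known for any larger fixed bound on $\omega$ or on $\alpha$, and no hardness result was known for bounded degree or bounded treewidth.

\subsection{Our contribution}

We determine the complexity of recognizing bounded tolerance graphs for every fixed bound on $\omega$ and for every fixed bound on $\alpha$. For general tolerance graphs we do the same with one exception, the bound $\omega\le 3$, which we leave open.

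\begin{center}
\begin{tabular}{l|ll}
input & bounded tolerance & tolerance\\ \hline
$\omega\le2$ & polynomial (known) & polynomial (known)\\
$\omega\le3$ & polynomial (Theorem~\ref{thm:three}) & open\\
$\omega\le4$, bounded degree & NP-complete (Theorem~\ref{thm:four}) & NP-complete (Theorem~\ref{thm:four})\\ \hline
$\alpha\le2$ & polynomial (known) & polynomial (known)\\
$\alpha\le3$ & NP-complete (Theorem~\ref{thm:alpha}) & NP-complete (Theorem~\ref{thm:alpha})
\end{tabular}
\end{center}

All our hard instances are trapezoid graphs, so each of Theorems~\ref{thm:four} and~\ref{thm:alpha} contains the main theorem of~\cite{MSZ}. The instances of Theorem~\ref{thm:four} also have bounded bandwidth. Hence bounding the pathwidth, treewidth, or clique-width of the input does not make either problem tractable, unless $\mathrm P=\mathrm{NP}$.

The obstruction used in~\cite{MSZ} is a directed cycle in the order of the slopes of the parallelograms. Our reduction for $\alpha\le3$ adapts this idea to orders of height three. For bounded degree we use a different source of hardness, namely the numerical values of the lengths. A few lengths at a time serve as registers, and local gadgets impose linear inequalities and disjunctions on them. This is enough to multiply and compare large integers. The algorithm for $\omega\le3$ is a dynamic program that compares partial solutions by linear programming.

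\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:boxes} describes the geometric model. Section~\ref{sec:four} contains the reduction for clique number four, and Section~\ref{sec:three} the algorithm for clique number three. Independence number three is treated in Section~\ref{sec:alpha}. Section~\ref{sec:end} lists the remaining questions.

\section{Box and square representations}\label{sec:boxes}

\textbf{Notation.}
Graphs are simple, and orders are strict partial orders. The \emph{incomparability graph} $G(P)$ of an order $P$ joins its incomparable pairs. Thus $\omega(G(P))$ is the width of $P$, and $\alpha(G(P))$ is its height, the size of a largest chain. A point $p$ of the plane has coordinates $p_x,p_y$. We write $p\ll q$ if $p_x<q_x$ and $p_y<q_y$. The open quadrants at a point are called SW, NW, NE, and SE.

We draw trapezoids as boxes, as in~\cite{FMW97}. A \emph{box representation} of $P$ assigns to each element $v$ a possibly degenerate box $[l_x(v),r_x(v)]\times[l_y(v),r_y(v)]$, with lower corner $l(v)$ and upper corner $r(v)$, such that
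\[
u<v\iff r(u)\ll l(v).
\]
It is a \emph{square representation} if every box is a square, and then $|v|$ denotes the side length of $v$. Regard the two axes as the two parallel lines. Then the trapezoid graphs are the graphs $G(P)$ where $P$ has a box representation, and the bounded tolerance graphs are those where $P$ has a square representation. By the following comparability invariance theorem, the choice of $P$ does not matter.

\begin{theorem}[Bogart, Isaak, Laison, and Trenk~\cite{BILT01}]\label{thm:inv}
If $P$ is a finite order and $G(P)$ is a bounded tolerance graph, then $P$ has a square representation.
\end{theorem}

A representation is \emph{strict} if, on each axis, no coordinate of a lower corner equals a coordinate of an upper corner. In particular all sides are then positive. A square representation of a finite order becomes strict when we decrease every $l_x$ and increase every $r_y$ by the same small amount. This does not change any $r_x$ or $l_y$.

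If $u\not<v$, then $l_x(v)\le r_x(u)$ or $l_y(v)\le r_y(u)$. We call the axis $x$, respectively $y$, a \emph{witness} of the pair $(u,v)$ in these cases. The next two lemmas are standard. The second goes back to~\cite{GMT84}.

\begin{lemma}\label{lem:conflict}
Let $u<u'$, $v<v'$, $u\not<v'$, and $v\not<u'$. In every box representation, each of the pairs $(u,v')$ and $(v,u')$ has exactly one witness, and the two witnesses differ.
\end{lemma}

\begin{proof}
If $x$ were a common witness, then $l_x(v')\le r_x(u)<l_x(u')\le r_x(v)<l_x(v')$. The same applies to $y$.
\end{proof}

A vertex $u$ is \emph{dominated} if $N(u)\subseteq N(v)$ for some vertex $v\ne u$ that is not adjacent to $u$.

\begin{lemma}\label{lem:dom}
Let $G$ be a tolerance graph, and let $W$ be a set of vertices that are neither isolated nor dominated in $G$. Then $G[W]$ is a bounded tolerance graph.
\end{lemma}

\begin{proof}
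Suppose that $u\in W$ has $t_u>|I_u|$. Every neighbor $w$ of $u$ satisfies $t_w\le|I_u\cap I_w|$, so $|I_u|>0$. Lower $t_u$ to $|I_u|$. No edge is lost. A new edge $uv$ would require $I_u\subseteq I_v$, and then $N(u)\subseteq N(v)$ in $G$. So the graph is unchanged, and we can repeat this until all of $W$ is bounded.
\end{proof}

\section{The recognition for clique number four}\label{sec:four}

The order that we construct consists of four chains. One chain is a ruler, which fixes the relative positions of the other boxes. One chain stores numbers as side lengths. The remaining two chains carry gadgets that operate on these numbers.

\subsection{Framed orders and the ruler}

\begin{definition}
Let $Q$ be an order with $n$ elements, and let $\xi,\eta\colon Q\to\{1,\dots,n\}$ be bijections. A box representation \emph{respects} $(\xi,\eta)$ if $r_x(v)$ increases strictly with $\xi(v)$ and $l_y(v)$ increases strictly with $\eta(v)$. If such a representation exists, then $(Q,\xi,\eta)$ is a \emph{framed order}. For an integer $d\ge1$, it is \emph{$d$-local} if $|\xi(v)-\eta(v)|\le d$ for all $v$, and $u<v$ whenever $\xi(v)-\xi(u)\ge d$.
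\end{definition}

\begin{lemma}\label{lem:ruler}
Fix $d\ge 1$. From a $d$-local framed order $(Q,\xi,\eta)$ of width at most $3$, one can construct in polynomial time a trapezoid graph $H$ with clique number at most $4$, maximum degree at most $5d+1$, and bandwidth at most $6d+7$, such that the following are equivalent:
\begin{enumerate}
\item[(a)] $Q$ has a square representation that respects $(\xi,\eta)$;
\item[(b)] $H$ is a bounded tolerance graph;
\item[(c)] $H$ is a tolerance graph.
\end{enumerate}
\end{lemma}

\begin{proof}
For each integer $j\notin\{1,\dots,n\}$ add an element with $\xi=\eta=j$. Those with $j\le0$ form a chain below $Q$, and those with $j>n$ form a chain above $Q$, both ordered by $j$. The resulting order $Q_\infty$ is still $d$-local. Let $v_j$ be its element with $\xi=j$, and $w_j$ its element with $\eta=j$. Put $K=2d+3$. By locality,
\begin{equation}\label{eq:far}
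\xi(u)\le i+1\ \text{ and }\ \eta(v)\ge i+K\quad\Longrightarrow\quad u<v .
\end{equation}
Form $P_\infty$ by adding an increasing chain $(a_i)_{i\in\mathbb Z}$, the \emph{ruler}, with
\[
v<a_i\iff\xi(v)\le i,\qquad\qquad a_i<v\iff\eta(v)>i+K .
\]

Every box representation of $Q$ that respects $(\xi,\eta)$ extends to $P_\infty$ by adding single points. This is clear for $Q_\infty$. For $a_i$ take a point $(x,y)$ with
\[
r_x(v_i)<x<r_x(v_{i+1}),\qquad l_y(w_{i+K})<y<l_y(w_{i+K+1}).
\]
If $\xi(v)\le i$, then $v<w_{i+K}$ by~\eqref{eq:far}, so $r(v)\ll(x,y)$. If $\eta(v)>i+K$, then $v_{i+1}<v$, so $(x,y)\ll l(v)$. Both converses are immediate. In particular, $P_\infty$ is an order.

Let $P_N$ be its restriction to the elements $v_j,a_j$ with $-N\le j\le n+N$, and let $H=G(P_{3K})$. We have shown that $H$ is a trapezoid graph and that (a) implies (b). The width of $P_\infty$ is at most $4$. An element $v\in Q_\infty$ is adjacent to $a_i$ exactly when
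\begin{equation}\label{eq:window}
\eta(v)-K\le i<\xi(v).
\end{equation}
Hence adjacent vertices $v_j,a_i$ satisfy $1\le j-i\le 3d+3$, while adjacent vertices $v_j,v_{j'}$ satisfy $|j-j'|<d$. This gives the degree bound. Listing the vertices by index gives the bandwidth bound.

Clearly (b) implies (c). Assume (c). We claim that no vertex of $G(P_\infty)$ is dominated. The vertex $a_i$ is adjacent to $v_{i+1}$ and to $w_{i+K}$. Every element above $a_i$ is above $v_{i+1}$, and every element below $a_i$ is below $w_{i+K}$. So $a_i$ is not dominated. For $v\in Q_\infty$, the range~\eqref{eq:window} of its ruler neighbors is nonempty, and no ruler element is adjacent to any of them. Both $\xi$ and $\eta$ increase along $Q_\infty$. So an element $u>v$ of $Q_\infty$ misses the first of these neighbors, and an element $u<v$ misses the last. This proves the claim.

The vertices of $P_K$ have the same neighborhoods in $H$ as in $G(P_\infty)$. By Lemma~\ref{lem:dom} and Theorem~\ref{thm:inv}, $P_K$ has a square representation. Consider in it the incomparable pairs
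\[
F_j=(v_j,a_{j-1})\quad(1-2d\le j\le n),\qquad F'_k=(a_{k-K},w_k)\quad(1\le k\le n+2d+1).
\]
For $k\in\{j+2d,\,j+2d+1\}$ we have $v_j<w_k$ and $a_{k-K}<a_{j-1}$, so Lemma~\ref{lem:conflict} applies to $F_j$ and $F'_k$. It follows that one axis is the witness of all $F_j$, and the other is the witness of all $F'_k$. After exchanging the axes if necessary, the former is $x$. Then
\[
r_x(v_{j-1})<l_x(a_{j-1})\le r_x(v_j),\qquad l_y(w_k)\le r_y(a_{k-K})<l_y(w_{k+1})
\]
for $1<j\le n$ and $1\le k<n$. The restriction to $Q$ therefore respects $(\xi,\eta)$.
\end{proof}

\subsection{The gadgets}

A \emph{gadget} has \emph{internal elements} and \emph{terminals}. The terminals form a list of \emph{inputs} and a list of \emph{outputs}. An internal element has an interval on each axis, an output has one on the $x$-axis only, and an input has one on the $y$-axis only. The gadget is specified by two words, which list the endpoints along the two axes. In these words $c^-$ and $c^+$ are the endpoints of $c$, and $c$ alone abbreviates $c^-c^+$.

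Table~\ref{tab:gadgets} defines four gadgets. Inputs are denoted by $p$, outputs by $q$, and the other letters are internal elements. A terminal and its length have the same name. In \textsc{Add} we allow $j\in\{0,1,2\}$, and the output $q_1$ may be omitted together with the condition $q_2>q_1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
gadget & words & relation\\ \hline
\textsc{Add} & $x:\quad u^-\ t\ q_1\ u^+\ q_2^-\ s\ v\ q_2^+\ s'\ t'$ & $q_2>p_1+\dots+p_j$\\
 & $y:\quad t\ s\ v^-\ u^-\ p_1\cdots p_j\ u^+\ s'\ t'\ v^+$ & and $q_2>q_1$\\ \hline
\textsc{Fork} & $x:\quad u^-\ t\ q_1\ u^+\ q_2^-\ s\ v\ q_2^+\ s'\ t'$ & $p>q_1$\\
 & $y:\quad t\ s\ p^-\ v^-\ u\ s'\ t'\ v^+\ p^+$ & and $q_2>q_1$\\ \hline
\textsc{Split} & $x:\quad q_1^-\ t\ u\ q_1^+\ q_2^-\ s\ v\ q_2^+\ s'\ t'$ & $q_1+q_2>p$\\
 & $y:\quad t\ s\ u^-\ p^-\ v^-\ u^+\ p^+\ s'\ t'\ v^+$ & \\ \hline
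\textsc{Choice} & $x:\quad q_1^-\ s\ u\ q_1^+\ q_2\ v\ t$ & $q_1>p_1$\\
 & $y:\quad s\ u^-\ p_1\ p_2^-\ v\ u^+\ t\ p_2^+$ & \emph{or} $p_2>q_2$
\end{tabular}
\caption{The gadgets.}\label{tab:gadgets}
\end{table}

The words define boxes for the internal elements, and hence an \emph{internal order}. It has width at most two. In \textsc{Add} and \textsc{Fork} it is covered by the chains $t<s<v$ and $u<s'<t'$. In \textsc{Split} it is covered by $t<u<s'<t'$ and $s<v$. In \textsc{Choice} we have $s<u<t$ and $s<v<t$, with $u,v$ incomparable.

The \emph{marks} of a gadget are both endpoints of every terminal, and the coordinates $r_x(c)$ and $l_y(c)$ of every internal element $c$. A \emph{layout} consists of a square representation of the internal order and of intervals for the terminals, such that on each axis the marks are distinct and appear in the order given by the word.

\begin{lemma}\label{lem:gadgets}
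Positive numbers are the lengths of the terminals in some layout of a gadget if and only if they satisfy its relation in Table~\ref{tab:gadgets}.
\end{lemma}

\begin{proof}
Consider a layout and internal elements $c\not<c'$. We use two rules, each of which excludes one possible witness by comparing marks.
\begin{enumerate}
\item[(X)] If some $e>c$ has $l_y(e)<l_y(c')$, then $l_x(c')\le r_x(c)$.
\item[(Y)] If some $e<c'$ has $r_x(c)<r_x(e)$, then $l_y(c')\le r_y(c)$.
\end{enumerate}
When we construct layouts, the elements $s,t,s',t'$ are points.

\emph{The gadgets \textsc{Add} and \textsc{Fork}.} Rule (X) for $(t,u)$ with $e=s$ gives $l_x(u)\le r_x(t)$, so $|u|>q_1$. Rule (Y) for $(v,t')$ with $e=s'$ gives $r_y(v)\ge l_y(t')$. Since $u<t'$ and $l_y(v)<l_y(u)$, we get $|v|>|u|$. In \textsc{Add} we also get $|v|>\sum p_i$. From $s<v$ we obtain $q_2>|v|$. In \textsc{Fork}, $u<s'$ gives $p>|u|$. The relations follow. Conversely, the words can be realized as written once we choose $\max\{q_1,\sum p_i\}<|u|<|v|<q_2$ in \textsc{Add}, and $q_1<|u|<|v|<\min\{p,q_2\}$ in \textsc{Fork}.

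\emph{The gadget \textsc{Split}.} From $t<u$ and $s<v$ we get $q_1>|u|$ and $q_2>|v|$. Rule (Y) gives $r_y(u)\ge l_y(v)$, using $e=s$, and $r_y(v)\ge l_y(t')$, using $e=s'$. Thus $|u|+|v|\ge l_y(t')-l_y(u)>p$. Conversely, choose $0<|u|<q_1$ and $0<|v|<q_2$ with $|u|+|v|>p$. There are positive numbers $\beta<\min\{|u|,p\}$ and $\gamma<\min\{|v|,p\}$ with $\beta+\gamma>p$. On the $y$-axis, let $u$ cover the initial part of $p$ of length $\beta$, and let $v$ cover the final part of length $\gamma$. This realizes the words.

\emph{The gadget \textsc{Choice}.} From $s<u$ and $v<t$ we get $q_1>|u|$ and $p_2>|v|$. If $y$ is a witness of $(u,v)$, then $|u|>p_1$. If $x$ is a witness, then $|v|>q_2$. Conversely, if $q_1>p_1$, realize the words with $|u|$ slightly larger than $p_1$ and with $v$ a point. If $p_2>q_2$, take $q_2<|v|<p_2$, let $u$ be a point, and realize instead the words
\[
x:\ q_1^-\ s\ v^-\ u\ q_1^+\ q_2\ v^+\ t,\qquad\quad y:\ s\ u\ p_1\ p_2^-\ v\ t\ p_2^+ .
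\]
They give the same internal order and the same order of marks.
\end{proof}

The reflection $(x,y)\mapsto(-y,-x)$ turns a gadget into its \emph{mirror image}. It reverses the internal order, maps marks to marks, and exchanges the input and output lists while reversing both. So Lemma~\ref{lem:gadgets} holds for mirror images, with the same relation between the terminals.

\subsection{Programs and their framed orders}

A \emph{register} is a positive real unknown. It is either \emph{forward}, written $f$, or \emph{backward}, written $b$. A \emph{step} replaces a possibly empty block of consecutive registers in a list by new registers, using an operation of Table~\ref{tab:ops}, and imposes the relation of that operation. The kinds of the registers must match those in the table. A \emph{program} is a sequence of steps that starts and ends with the empty list. It is \emph{solvable} if all its relations can be satisfied together.

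\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll|lll}
\op{new} & $()\to(f)$ & none & & &\\
\op{open} & $()\to(b,f)$ & $f>b$ & \op{open}$^*$ & $(b,f)\to()$ & $b>f$\\
\op{copy} & $(f)\to(f')$ & $f'>f$ & \op{copy}$^*$ & $(b)\to(b')$ & $b>b'$\\
\op{max} & $(f)\to(b,f')$ & $f'>f,\ f'>b$ & \op{max}$^*$ & $(b,f)\to(b')$ & $b>b',\ b>f$\\
\op{sum} & $(f_1,f_2)\to(f)$ & $f>f_1+f_2$ & \op{sum}$^*$ & $(b)\to(b_1,b_2)$ & $b>b_1+b_2$\\
\op{fork} & $(b)\to(b',f)$ & $b>b',\ f>b'$ & \op{fork}$^*$ & $(b,f)\to(f')$ & $f'>f,\ b>f$\\
\op{split} & $(f)\to(f_1,f_2)$ & $f_1+f_2>f$ & \op{split}$^*$ & $(b_1,b_2)\to(b)$ & $b_1+b_2>b$\\
\op{choice} & $(f,b)\to(f',b')$ & $f'>f$ or $b>b'$ & & &
\end{tabular}
\caption{The operations. A star denotes the mirror image.}\label{tab:ops}
\end{table}

Every operation is the relation of a gadget. The first five on the left come from \textsc{Add}, and the others from the gadgets of the same name. Each relation defines an open set. It remains true if a forward output or a backward input is increased, and also if a forward input or a backward output is decreased.

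\begin{lemma}\label{lem:program}
From a program whose lists have length at most $6$, one can construct in polynomial time a $108$-local framed order $(Q,\xi,\eta)$ of width at most $3$, such that the program is solvable if and only if $Q$ has a square representation that respects $(\xi,\eta)$.
\end{lemma}

\begin{proof}
In every step, apply \op{copy} or \op{copy}$^*$ to each register that the step leaves untouched. This preserves solvability. Indeed, the relations are open, so a solution of the original program can be perturbed along each sequence of copies. In the other direction, give every register its value at creation and use the monotonicity of the relations.

List the gadgets step by step, and from left to right within a step, as $\Gamma_1,\dots,\Gamma_m$. Every register is an output of some $\Gamma_g$ and an input of some $\Gamma_h$ in the next step. A step has at most $6$ gadgets, so $g<h\le g+11$. Moreover, the registers occur as inputs in the same order as they occur as outputs.

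Concatenate the $x$-words of $\Gamma_1,\dots,\Gamma_m$, and likewise the $y$-words, inserting in both a new \emph{separator} $e_g$ after the word of each $\Gamma_g$. Now every internal element, separator, and register has an interval on both axes. Let $Q$ be the order of these boxes, and let $\xi$ and $\eta$ be the ranks of $r_x$ and $l_y$. The registers form a chain. The other elements form an ordinal sum of the internal orders and the separators. So $Q$ has width at most $3$. Since $g<h$, a register $q$ and a non-register $c$ satisfy
\begin{equation}\label{eq:reg}
c<q\iff r_x(c)<l_x(q),\qquad\qquad q<c\iff r_y(q)<l_y(c).
\end{equation}
Thus the framed order depends only on the internal orders and on the orders of the marks.

Suppose that the program is solvable. Take layouts from Lemma~\ref{lem:gadgets}, and translate them so that they follow one another on both axes, with points as separators. The two intervals of each register have equal length. We obtain a square representation of $Q$ that respects $(\xi,\eta)$.

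Conversely, take such a representation and make it strict. We claim that it induces a layout of each $\Gamma_g$. On the $x$-axis, all marks of the form $r_x(\cdot)$ are ordered correctly by $\xi$. The endpoints of the outputs are ordered correctly among themselves, since the registers form a chain. It remains to compare $l_x(q)$ and $r_x(c)$ for an output $q$ and an internal element $c$. If $r_x(c)$ comes first in the word, then $c<q$, and we are done. Otherwise $c\not<q$. As $c<e_g$ and $\eta(e_g)<\eta(q)$, we have $r_y(c)<l_y(e_g)<l_y(q)$. So $x$ is the witness, and $l_x(q)<r_x(c)$. The argument on the $y$-axis is the mirror image, with $e_{g-1}$ in place of $e_g$. This proves the claim. By Lemma~\ref{lem:gadgets}, the side lengths of the registers solve the program.

Finally we check locality. The \emph{$x$-time} of an element is the index of the gadget whose $x$-word contains it, and the \emph{$y$-time} is defined likewise. Both times of $e_g$ are $g$. At most $6+2+1=9$ elements share an $x$-time. The $y$-time of an element exceeds its $x$-time by a number between $0$ and $11$. If $\xi(v)-\xi(u)\ge108$, then the $x$-time of $v$ exceeds that of $u$ by at least $12$, so $u<v$. Let $v$ have $x$-time $g$. The elements that precede $v$ in $\xi$ but not in $\eta$ have $x$-times in $[g-11,g]$. Those that precede it in $\eta$ but not in $\xi$ have $x$-times in $[g,g+11]$. Each of these sets has at most $108$ elements, so $|\xi(v)-\eta(v)|\le108$.
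\end{proof}

\subsection{The reduction}

A \emph{routine} is a sequence of steps that transforms one list into another. Its \emph{relation} consists of those values of the first and last lists that extend to a solution of all its steps. A routine can be applied to a block of a longer list.

\begin{lemma}\label{lem:routines}
For all integers $k,T\ge1$ and $c\ge2$, the following routines exist, with lists of length at most $5$.
\begin{enumerate}
\item[(a)] $N(\rho)\colon()\to(b,f)$, for $\rho=k$ and for $\rho=k/(k+1)$, with relation $f>\rho b$. It has $O(k)$ steps, and its lists have length at most $3$.
\item[(b)] $M(T)\colon(f)\to(b,f')$, with relation $f'>f$ and $b<Tf'$. It has $O(1+\log T)$ steps.
\item[(c)] $I(c)\colon(b,f)\to(b',f')$, with $O(c^2)$ steps and with relation
\[
(b'<b\ \text{ and }\ f'>cf)\qquad\text{or}\qquad(b'<b/c^2\ \text{ and }\ f'>f).
\]
\end{enumerate}
\end{lemma}

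\begin{proof}
We start with two routines $(b,f)\to(b',f')$. Routine $R$ applies \op{fork} to $b$, and then \op{sum} to the two forward registers. Routine $L$ applies \op{max} to $f$, and then \op{split}$^*$ to the two backward registers. Their relations are
\[
R:\ \ b'<b,\ \ f'>f+b',\qquad\qquad L:\ \ f'>f,\ \ b'<b+f'.
\]

(a) Let $N(1)$ be \op{open}. Appending $R$ to $N(\rho)$ gives $N(\rho+1)$, and appending $L$ gives $N(\rho/(\rho+1))$. We will also use the mirror image $N^*(\rho)\colon(b,f)\to()$, which performs the mirrored steps in reverse order. Its relation is $b>\rho f$.

(b) Consider the routine
\[
D:\quad(b)\xrightarrow{\ N(2)\ }(b,b_1,f_1)\xrightarrow{\ \op{split}^*\ }(b_2,f_1)\xrightarrow{\ \op{max}^*\ }(b').
\]
It imposes $f_1>2b_1$, $b+b_1>b_2$, $b_2>f_1$, and $b_2>b'$. These give $b_1<b_2/2$, and hence $b'<b_2<2b$. Conversely, if $b'<2b$, choose $b_2\in(b',2b)$, then $b_1$ slightly below $b_2/2$, and then $f_1\in(2b_1,b_2)$. So the relation of $D$ is $b'<2b$.

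Let $M(1)$ be \op{max}. Applying $D$ to the backward output of $M(T)$ gives $M(2T)$, and appending $L$ to $M(T)$ gives $M(T+1)$. Now follow the binary expansion of $T$.

(c) Starting from $(b,f)$, perform the following steps.
\[
\begin{array}{lll}
N(1-1/c) & (b,b_1,f_1,f) & f_1>(1-1/c)\,b_1\\
\op{sum} & (b,b_1,f_2) & f_2>f_1+f\\
\op{fork} & (b_2,f_3,b_1,f_2) & b>b_2,\ \ f_3>b_2\\
\op{choice} & (b_2,f_4,b_3,f_2) & f_4>f_3\ \text{ or }\ b_1>b_3\\
\op{fork}^* & (b_2,f_4,f') & f'>f_2,\ \ b_3>f_2\\
\op{sum}^* & (b',b_4,f_4,f')\qquad & b_2>b'+b_4\\
N^*(1-1/c^2)\qquad & (b',f') & b_4>(1-1/c^2)\,f_4
\end{array}
\]
Every solution has $b'<b_2<b$ and $f'>f_2>f$. If $b_1>b_3$, then $f_2>(1-1/c)f_2+f$, so $f'>cf$. If $f_4>f_3$, then $b_2>b'+(1-1/c^2)b_2$, so $b'<b/c^2$.

Conversely, let $b'<b$ and $f'>cf$. Choose $f_2\in(cf,f')$, then $b_1>b_3$ slightly above $f_2$, and $f_1$ slightly above $(1-1/c)b_1$. Choose $b_2\in(b',b)$ and $f_3>b_2$, and make $b_4=f_4$ sufficiently small. All steps are satisfied. Now let $b'<b/c^2$ and $f'>f$. Choose $b_2\in(c^2b',b)$, then $f_4>f_3$ slightly above $b_2$, and $b_4$ slightly above $(1-1/c^2)f_4$. Choose $f_2\in(f,f')$ and $b_3>f_2$, and make $f_1=b_1$ sufficiently small.
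\end{proof}

\begin{lemma}\label{lem:hard}
It is NP-hard to decide whether a program with lists of length at most $6$ is solvable.
\end{lemma}

\begin{proof}
We reduce from Exact Cover by 3-Sets, through the usual encoding by primes that is used for Subset Product~\cite{GJ79}. We may assume that the ground set is nonempty and that each of its elements lies in some set. Label the elements by the first primes, and let $T$ be the product of all labels. Let $c_i$ be the product of the three labels in the $i$th set, for $1\le i\le m$. The numbers $c_i$ are polynomially bounded. An exact cover exists if and only if $W_S:=\prod_{i\in S}c_i$ equals $T$ for some $S\subseteq\{1,\dots,m\}$. Put $C=c_1\cdots c_m$ and $T'=C^2/T$, which is an integer.

The program starts with \op{new}, and then applies $M(T+1)$ and $M(T'+1)$ to the forward register. This produces a list $(\hat b,b_0,f_0)$ subject exactly to
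\[
\hat b<(T+1)f_0,\qquad b_0<(T'+1)f_0 .
\]
Next it applies $I(c_1),\dots,I(c_m)$ to the last two registers. This produces $(\hat b,b,f)$, subject exactly to the existence of a set $S$ with
\[
f>W_Sf_0,\qquad b<(W_S/C)^2\,b_0 .
\]
Finally it applies \op{fork}$^*$ to $(b,f)$ and \op{open}$^*$ to the two remaining registers. This imposes $b>f$ and $\hat b>f$.

The program has polynomial size and lists of length at most $6$. It is solvable if and only if some $S$ satisfies $W_S<T+1$ and $C^2/W_S<T'+1$. Both $W_S$ and $C^2/W_S$ are integers, so these inequalities say that $W_S\le T$ and $W_S\ge T$.
\end{proof}

Both recognition problems are in NP~\cite{HS04}. Lemmas~\ref{lem:hard}, \ref{lem:program}, and~\ref{lem:ruler}, with $d=108$, now give our main result. We have not tried to optimize the last two constants.

\begin{theorem}\label{thm:four}
Recognizing tolerance graphs and recognizing bounded tolerance graphs are both NP-complete for trapezoid graphs with clique number at most $4$, maximum degree at most $541$, and bandwidth at most $655$.
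\end{theorem}

\section{The recognition of bounded tolerance graphs with clique number three}\label{sec:three}

Let $P$ be an order with $n$ elements, partitioned into three nonempty chains. We decide in polynomial time whether $P$ has a square representation. In such a representation each chain follows an increasing curve. Once the pattern of crossings of the three curves is fixed, the problem becomes a system of linear inequalities. We then search for a feasible pattern from left to right.

\subsection{Schemes}

The \emph{corners} of a chain $v_1<v_2<\cdots$ are the symbols $l(v_1),r(v_1),l(v_2),r(v_2),\dots$, in this order. An \emph{initial set} is a union of prefixes of the three sequences of corners. There are $O(n^3)$ initial sets.

\begin{definition}
A \emph{scheme} of length $m$ consists of orderings $\pi_1,\dots,\pi_m$ of the three chains, read from top to bottom, and of initial sets
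\[
\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_m,\qquad \emptyset=B_0\subseteq B_1\subseteq\dots\subseteq B_m,
\]
where $A_m=B_m$ is the set of all corners. For $0<t<m$ we require:
\begin{enumerate}
\item $\pi_{t+1}$ arises from $\pi_t$ by exchanging two neighboring chains, which are said to \emph{cross at $t$};
\item $A_t$ and $B_t$ agree on these two chains;
\item $B_t\subseteq A_t$ if the third chain is at the top, and $A_t\subseteq B_t$ if it is at the bottom.
\end{enumerate}
\end{definition}

Introduce symbols $z_0,\dots,z_m$. One should think of $z_t$ as the $t$th crossing, of $A_t$ as the corners to its left, and of $B_t$ as the corners below it. The \emph{nodes} of a chain are its corners, $z_0$, $z_m$, and those $z_t$ for which it crosses at $t$. They form a sequence, in which the symbols $z_t$ appear in order of $t$, each after the corners in $A_t$ and before the other corners.

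The part of this sequence from one symbol $z_a$ to the next symbol $z_b$ is an \emph{arc}. The chain has the same position in all of $\pi_{a+1},\dots,\pi_b$. So each arc is a \emph{top}, \emph{middle}, or \emph{bottom} arc, and it is either \emph{above} or \emph{below} each other chain. A corner on this arc lies in $A_b\cap B_b$ and outside $A_a\cup B_a$. It is \emph{exposed} if it lies in exactly one of $A_t$ and $B_t$ for some $t$. In that case $a<t<b$, and either the arc is a top arc and the corner is in $A_t\setminus B_t$, or it is a bottom arc and the corner is in $B_t\setminus A_t$. The nodes $z_t$ are never exposed.

A \emph{piece} is a pair $(p,q)$ of consecutive nodes that lie between $l(v)$ and $r(v)$, inclusive, for some element $v$. Every corner belongs to exactly one piece.

\begin{definition}
The \emph{system} of a scheme has an unknown point for every node, and the following constraints.
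\begin{enumerate}
\item[(L1)] The corners of each chain increase with respect to $\ll$, and $z_0\ll\dots\ll z_m$. A corner is strictly to the left of $z_t$ if it is in $A_t$, and strictly to the right otherwise. It is strictly below $z_t$ if it is in $B_t$, and strictly above otherwise.
\item[(L2)] Let $u,v$ lie in different chains. If $u<v$, then $r(u)\ll l(v)$. If $u\not<v$, then $l_y(v)\le r_y(u)$ when the arc of $r(u)$ is above the chain of $v$, and $l_x(v)\le r_x(u)$ when it is below.
\item[(L3)] For a piece $(p,q)$ put $\Delta=(q_x-p_x)-(q_y-p_y)$. On a middle arc, $\Delta=0$. On a top arc, $\Delta\ge0$ unless $p$ is exposed, and $\Delta\le0$ unless $q$ is exposed. On a bottom arc, $\Delta\le0$ unless $p$ is exposed, and $\Delta\ge0$ unless $q$ is exposed.
\end{enumerate}
The scheme is \emph{feasible} if its system has a solution.
\end{definition}

Condition (L3) relaxes the equations $\Delta=0$. The relaxation is what makes the algorithm possible, and the next lemma shows that it loses nothing.

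\begin{lemma}\label{lem:scheme}
If $P$ has a square representation, then some scheme of length at most $6n+4$ is feasible. If some scheme is feasible, then $P$ has a square representation.
\end{lemma}

\begin{proof}
Take a strict square representation, a point SW of all squares, and a point NE of all squares. For each chain, draw the polygonal curve from the first point through the corners of the chain to the second point. These curves are graphs of strictly increasing functions. By strictness, we may translate the squares of each chain by a small generic vector. After this, no corner lies on another curve, no point except the two ends lies on all three curves, and no crossing shares a coordinate with a corner.

Two curves cross at most $2n+1$ times, since the difference of the two functions has at most $2n+1$ linear parts. Any two crossings lie on a common curve. So the ends and the crossings can be listed as $z_0\ll\dots\ll z_m$, with $m\le6n+4$. Let $\pi_t$ be the vertical order of the curves between $z_{t-1}$ and $z_t$. Let $A_t$ and $B_t$ be the sets of corners to the left of and below $z_t$. This is a scheme, (L1) holds, and every piece has $\Delta=0$. If $r(u)$ lies above the curve of $v$, then $l_y(v)>r_y(u)$ implies $l_x(v)>r_x(u)$, and hence $u<v$. This and the symmetric statement give (L2).

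Conversely, take a solution of the system of a scheme. By (L1) and (L2), the corners form a box representation of $P$, and the nodes of each chain increase. We repair the pieces with $\Delta\ne0$ one at a time, keeping these two properties and never moving any $z_t$. By symmetry, consider a piece $(p,q)$ on a top arc.

If $\Delta>0$, then $q$ is an exposed upper corner. It lies NW of some $z_t$ that is a node of both other chains. Decrease $q_x$ until $\Delta=0$. We still have $p\ll q$, and $q$ stays NW of $z_t$. Every corner $c$ of the other chains is SW or NE of $z_t$. Therefore $q\ll c$ is equivalent to $q_y<c_y$, both before and after the move, and the represented order does not change.

If $\Delta<0$, then $p$ is an exposed lower corner, NW of such a point $z_t$. Increase $p_y$ until $\Delta=0$. For a corner $c$ of another chain, $c\ll p$ is equivalent to $c_x<p_x$ throughout, so again the order does not change.

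A repair affects no other piece. At the end all pieces have $\Delta=0$, so all boxes are squares.
\end{proof}

\subsection{A sweeping algorithm}

Fix $0<t<m$. The \emph{type} of a scheme at $t$ is $(A_t,B_t,\pi_t,\pi_{t+1})$. There are $O(n^6)$ types. The \emph{head} at $t$ consists of the type and all $A_s,B_s,\pi_s$ with $s\le t$. The \emph{tail} at $t$ consists of the type and all $A_s,B_s,\pi_s$ with $s>t$. Any head and any tail with the same $t$ and the same type together form a scheme.

The system is invariant under translation, so put $z_t$ at the origin. Then (L1) makes every other coordinate either negative or positive. We call these the \emph{head unknowns} and the \emph{tail unknowns}, respectively.

\begin{lemma}\label{lem:cut}
With $z_t$ at the origin, the system of a scheme is equivalent to
\[
\mathcal L^-,\qquad \mathcal L^+,\qquad g_1+h_1\ge0,\qquad g_2+h_2\ge0 .
\]
Here $\mathcal L^-$ is a system of strict and weak homogeneous linear inequalities in the head unknowns, and each $g_j$ is a linear form in these unknowns or the constant $+\infty$. They depend only on the head, and can be computed from it in polynomial time. The same holds for $\mathcal L^+,h_1,h_2$ and the tail.
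\end{lemma}

\begin{proof}
Put the sign conditions on the unknowns into $\mathcal L^-$ and $\mathcal L^+$. Every inequality of (L1) either follows from them, or involves only one side and is determined by that side.

An inequality of (L2) compares a coordinate of $r(u)$ with the same coordinate of $l(v)$. Assign it to the side of the former. If the latter is on the other side, replace it by $0$, which gives an equivalent inequality under the sign conditions. Whether the inequality $l_x(v)\le r_x(u)$ is imposed can be read from $\pi_s$, where $r(u)\in A_s\setminus A_{s-1}$. We have $s\le t$ exactly when $r_x(u)$ is a head unknown, so the correct side determines it. The same holds for $r_y(u)$, with $B_s$ in place of $A_s$.

For (L3), assume by symmetry that the chain $C$ that does not cross at $t$ is at the top. Consider a piece of any chain whose nodes are both SW of or equal to $z_t$. Its constraints involve only head unknowns. The head determines the piece, the position of its arc, and which of its nodes are exposed. The same holds for NE and the tail. Every other piece $(p,q)$ lies on a top arc of $C$. The nodes of $C$ are first SW, then NW, and then NE of $z_t$, and those that are NW are exposed. Hence, among these remaining pieces, $\Delta\ge0$ can be imposed only when $p$ is the last SW node of $C$, and $\Delta\le0$ only when $q$ is the first NE node. So at most two inequalities remain.

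Consider the first of them. Let $p$ be the last SW node of $C$, let $q$ be the next node, and let $c$ be the first corner of $C$ outside $B_t$. The pair $(p,q)$ is a piece exactly when $c$ exists and is an upper corner. In that case $q$ has a coordinate among the head unknowns exactly when $c\in A_t$, and then $q=c$. These facts depend only on the type. The head determines $p$ and whether $p$ is exposed, and the tail determines $q$. Let $g_1$ and $h_1$ be the parts of $\Delta$ in the head and tail unknowns, except that $g_1=+\infty$ if the inequality is not imposed. The second inequality, $-\Delta\ge0$, gives $g_2$ and $h_2$ in the same way, with the roles of head and tail exchanged.
\end{proof}

\begin{lemma}\label{lem:prune}
From any family of heads with the same $t$ and the same type, one can select in polynomial time at most three heads with the following property. Every tail that forms a feasible scheme with some head of the family also does so with a selected head.
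\end{lemma}

\begin{proof}
For a head $\sigma$, let $K(\sigma)$ be the set of all $(s_1,s_2)\in\mathbb R^2$ such that some solution of $\mathcal L^-$ has $s_1\le g_1$ and $s_2\le g_2$. By Lemma~\ref{lem:cut}, $\sigma$ and a tail form a feasible scheme if and only if some point of $K(\sigma)$ and some solution of $\mathcal L^+$ satisfy $s_j+h_j\ge0$ for $j=1,2$. It therefore suffices to preserve the union of the sets $K(\sigma)$.

Each $K(\sigma)$ is closed under multiplication by positive numbers. So it is determined by its intersections with the three lines $s_1=-1$, $s_1=0$, and $s_1=1$, and so is any union of such sets. On each line the intersections are closed downwards, and hence totally ordered by inclusion. For each line, select a head whose intersection is largest. To compare two intersections, we need to know whether each is empty, its supremum, and whether the supremum is attained. These are linear programming problems of polynomial size, possibly with strict inequalities, and are solvable in polynomial time~\cite{Sch86}.
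\end{proof}

\begin{theorem}\label{thm:three}
For graphs with clique number at most $3$, it can be decided in polynomial time whether the input is a bounded tolerance graph.
\end{theorem}

\begin{proof}
We may assume that the input $G$ has $n\ge3$ vertices. Find an order $P$ with $G=G(P)$, and reject if there is none. Its width is at most $3$, so by Dilworth's theorem it can be partitioned into three nonempty chains. Both tasks take polynomial time~\cite{Gol04}. By Theorem~\ref{thm:inv} and Lemma~\ref{lem:scheme}, it remains to decide whether some scheme of length at most $6n+4$ is feasible.

Test the six schemes of length $1$. Then do the following for $t=1,\dots,6n+3$.
\begin{enumerate}
\item Form the candidate heads at $t$. For $t=1$ these are all heads. For $t>1$ they are the extensions, by every compatible type, of the heads kept at $t-1$.
\item For each type, keep at most three candidates, chosen by Lemma~\ref{lem:prune}.
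\item Complete each kept head to the unique scheme of length $t+1$, and accept if that scheme is feasible.
\end{enumerate}
Reject if no test succeeds. Only $O(n^6)$ heads are kept for each $t$, so the running time is polynomial.

Suppose that a feasible scheme of length $m$ exists, with $2\le m\le6n+4$. If the head at $t$ of such a scheme is a candidate, Lemma~\ref{lem:prune} replaces it by a kept head without destroying feasibility. If $t+1<m$, the head at $t+1$ of the new scheme is then a candidate. By induction, some feasible scheme of length $m$ has its head at $m-1$ kept, and the algorithm accepts.
\end{proof}

\section{The recognition for independence number three}\label{sec:alpha}

Here we follow~\cite{MSZ} in reducing from monotone Not-All-Equal-3-SAT, and in turning a violated clause into a cycle of inequalities between slopes. In a square representation the slope of a parallelogram corresponds to the \emph{offset} $l_y(v)-l_x(v)=r_y(v)-r_x(v)$. We control the lower corners by minimal elements and the upper corners by maximal elements.

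Let $F$ be a disjoint union of paths on a set $V$, with isolated vertices allowed. List $V$ as $v_1,\dots,v_n$ so that every edge joins consecutive vertices. Write $v_i<_Fv_j$ if $i<j$ and $v_iv_j$ is not an edge. This is an order. An injective function $o\colon V\to\mathbb R$ \emph{alternates} on $F$ if every vertex of degree two is a local maximum or a local minimum along its path.

\begin{lemma}\label{lem:points}
If $o$ alternates on $F$, then there are points $z(v)$ with $z_y(v)-z_x(v)=o(v)$, such that $z(u)\ll z(v)$ whenever $u<_Fv$, and one of $z(u),z(v)$ is NW of the other whenever $uv$ is an edge.
\end{lemma}

\begin{proof}
It suffices to choose $s=z_x+z_y$. Let $\delta_i=|o(v_{i+1})-o(v_i)|$. Set $s(v_{i+1})-s(v_i)$ equal to $\delta_i-\varepsilon$ if $v_iv_{i+1}$ is an edge, and to $\delta_i+1$ otherwise. The condition $z(u)\ll z(v)$ means $s(v)-s(u)>|o(v)-o(u)|$. For $\varepsilon=0$ and $u<_Fv$, it follows from the triangle inequality: between $u$ and $v$ there is either a step that is not an edge, or two steps along which $o$ changes in opposite directions. It persists for small $\varepsilon>0$. Each edge $uv$ then has $|s(v)-s(u)|<|o(v)-o(u)|$, as required.
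\end{proof}

Given two such graphs $F_1,F_2$ on $V$, define an order $P(F_1,F_2)$ of height three. It has elements $v^{\downarrow},v,v^{\uparrow}$ for each $v\in V$, and its only relations are
\[
u^{\downarrow}<v\ \text{ if } u\le_{F_1}v,\qquad u<v^{\uparrow}\ \text{ if } u\le_{F_2}v,\qquad u^{\downarrow}<v^{\uparrow}\ \text{ for all }u,v .
\]

\begin{lemma}\label{lem:height}
The order $P(F_1,F_2)$ has a box representation. It has a square representation if and only if some function alternates on both $F_1$ and $F_2$.
\end{lemma}

\begin{proof}
For $k=1,2$, choose a function $o_k$ that alternates on $F_k$, and points $z_k(v)$ as in Lemma~\ref{lem:points}. Translate the second family in the direction $(1,1)$ until it lies NE of the whole first family. Put
\[
l(v)=z_1(v),\quad r(v)=z_2(v),\quad r(v^{\downarrow})=z_1(v)-(\varepsilon,\varepsilon),\quad l(v^{\uparrow})=z_2(v)+(\varepsilon,\varepsilon)
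\]
for a sufficiently small $\varepsilon>0$. Make all $v^{\downarrow}$ and $v^{\uparrow}$ squares so large that they are minimal and maximal, respectively. This is a box representation, and it is a square representation if $o_1=o_2$.

Conversely, take a square representation, and let $o(v)$ be the offset of $v$. Let $uv$ be an edge of $F_1$. By Lemma~\ref{lem:conflict}, the pairs $(v^{\downarrow},u)$ and $(u^{\downarrow},v)$ have unique and different witnesses. If the witness of $(v^{\downarrow},u)$ is $x$, then
\[
l_x(u)\le r_x(v^{\downarrow})<l_x(v),\qquad l_y(v)\le r_y(u^{\downarrow})<l_y(u),
\]
so $o(u)>o(v)$. If it is $y$, then $o(u)<o(v)$. Now let $u,v,w$ be consecutive on a path, with $u<_{F_1}w$. Since $u^{\downarrow}<w$, Lemma~\ref{lem:conflict} also applies to $(u^{\downarrow},v)$ and $(v^{\downarrow},w)$. So $(v^{\downarrow},u)$ and $(v^{\downarrow},w)$ have the same witness, and $v$ is a strict local extremum of $o$. Rotating the plane by $180^\circ$ gives the same conclusion for $F_2$. A small perturbation makes $o$ injective.
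\end{proof}

\begin{theorem}\label{thm:alpha}
Recognizing tolerance graphs and recognizing bounded tolerance graphs are both NP-complete for trapezoid graphs with independence number at most $3$.
\end{theorem}

\begin{proof}
Let $\phi$ be a 3-CNF formula without negations. It is NP-complete to decide whether some assignment gives every clause both a true and a false variable~\cite{Sch78}.

We first build a digraph whose arcs carry labels $(X,k)$, where $X$ is a variable and $k\in\{1,2\}$. For each variable $X$, take an arc on two new vertices, and give it both labels $(X,1)$ and $(X,2)$. For each clause $X\vee Y\vee Z$, take a directed cycle on four new vertices, and label its arcs $(X,1),(Y,2),(Z,1),(Z,2)$ in cyclic order. For fixed $k$, the arcs with labels $(\cdot,k)$ are vertex-disjoint. For each label $(X,k)$, list its arcs as $a_1b_1,\dots,a_sb_s$, and join them into the undirected path
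\[
a_1\,b_1\,c_1\,d_1\,a_2\,b_2\,c_2\,d_2\cdots a_s\,b_s
\]
using new vertices $c_i,d_i$. Let $V$ be the set of all vertices, and let $F_k$ be the graph on $V$ formed by the paths with labels $(\cdot,k)$.

Suppose that $o$ alternates on $F_1$ and $F_2$. For each label, $o$ either increases along all its arcs or decreases along all of them. The labels $(X,1)$ and $(X,2)$ share an arc, so they behave alike. Make $X$ true if $o$ increases along its arcs. Since $o$ cannot be monotone around a cycle, every clause has a true and a false variable.

Conversely, take such an assignment and reverse the arcs of the false variables. Extend this to an orientation in which the directions alternate along every path. Each $c_i$ and $d_i$ is a source or a sink. Deleting these vertices leaves disjoint arcs and $4$-cycles, and none of the cycles is directed. So the orientation is acyclic, and a topological numbering alternates on both $F_1$ and $F_2$.

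By Lemma~\ref{lem:height} and Theorem~\ref{thm:inv}, the trapezoid graph $G=G(P(F_1,F_2))$ is a bounded tolerance graph exactly when $\phi$ is a yes-instance. Let $H$ arise from $G$ by replacing each vertex with two adjacent twins. Then $\alpha(H)\le3$. Duplicating boxes shows that $H$ is a trapezoid graph, and that it is a bounded tolerance graph if $G$ is one. In any tolerance representation of $H$, each pair of twins contains a bounded vertex, because two unbounded vertices are never adjacent. So if $H$ is a tolerance graph, then $G$ is a bounded tolerance graph. The map $\phi\mapsto H$ thus proves both problems NP-hard, and both are in NP~\cite{HS04}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Unless $\mathrm P=\mathrm{NP}$, bounded tolerance graphs can be recognized in polynomial time among graphs with $\omega\le k$ if and only if $k\le3$. Both classes can be so recognized among graphs with $\alpha\le k$ if and only if $k\le2$. In the language of orders, recognizing parallelogram orders is polynomial for width at most three or height at most two, and NP-complete for width four and for height three. Both reductions produce graphs that are either bounded tolerance graphs or not tolerance graphs at all, so the hardness extends to every class between these two.

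We have not settled the recognition of general tolerance graphs with clique number three. The algorithm of Section~\ref{sec:three} needs an order and a chain partition in advance, and a tolerance graph does not reveal which of its vertices are bounded. It would also be interesting to find the smallest maximum degree and the smallest treewidth for which the two problems are NP-complete.

\end{document}
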